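\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]
  {\renewcommand{\theoremname}{#1}\begin{namedtheorem}}
  {\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hth}{\widehat\theta}
\newcommand{\BB}{\mathscr B}
\newcommand{\LL}{\mathscr L}
\newcommand{\CC}{\mathscr C}
\newcommand{\FF}{\mathscr F}

\title[]{Universality of Lorenz-like Templates and the Figure-Eight Knot}
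\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A template is universal if it carries every link. Ghrist showed in
1997 that a Lorenz-like template $L(m,n)$ with $mn\geq0$ is universal
exactly when $mn=0$ and $m+n<0$. We treat the remaining case, in which
the two strips are twisted in opposite directions. If $mn<0$ and
\[
\{m,n\}\neq\{1,-1\},\ \{1,-2\},
\]
then $L(m,n)$ is not universal. It omits the figure-eight knot, and
indeed every nontrivial amphichiral two-bridge knot.

The reason is a dichotomy. Every knot on such a template either has an
essential tangle decomposition or, up to mirror image, has a transverse
representative with nonzero invariant in knot Floer homology.

The two excluded templates do carry the figure-eight knot. We therefore
obtain the complete list of Lorenz-like templates that carry this knot,
and decide universality for all Lorenz-like templates but these two.
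\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A flow in the three-sphere may have infinitely many closed orbits, and
each of them is a knot. Birman and Williams showed that the closed
orbits in a hyperbolic invariant set can be studied on a single
branched surface, called a template \cite{BW1,BW2}. They expected the
knots on any one template to be special. For instance, they conjectured
that the figure-eight knot is not a closed orbit of the flow given by
the fibration of its own complement. Ghrist disproved this by finding
templates that contain all knots and links \cite{Ghrist}.

Following de Paiva and He \cite{dPH}, we write $\LL(T)$ for the
\emph{link spectrum} of a template $T\subset S^3$, the set of link
types that $T$ carries. We write $T_1\preceq T_2$ when
$\LL(T_1)\subseteq\LL(T_2)$. The template $T$ is \emph{universal} if
$\LL(T)$ contains every link type.

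The basic test family consists of the Lorenz-like templates
\[
L(m,n),\qquad m,n\in\mathbb Z,
\]
which have one branch line and two strips, with $m$ and $n$ half twists
\cite{Williams,Sullivan}. The Lorenz template is $L(0,0)$ and the
horseshoe template is $L(0,1)$. The first question about their spectra
is the following.

\medskip

\noindent
\emph{Which Lorenz-like templates are universal?}

\medskip

When $mn\geq0$, the template $L(m,n)$ is universal if and only if
$mn=0$ and $m+n<0$ \cite{Ghrist,GHS}; see also
\cite[Theorem~2.4]{EG}. In the other cases with $mn\geq0$, all the
crossings can be given the same sign, and this excludes most knots.
Finer information on the spectra of the templates $L(0,a)$ was obtained
in \cite{Sullivan,dPHR,dPL,dPH}.

When $mn<0$, crossings of both signs are unavoidable, and the twisting
in one strip can cancel the twisting in the other. The positivity
arguments used for $mn\geq0$ no longer apply, and the sufficient
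conditions for universality in \cite{GY} give no way to exclude a knot.
We know of no earlier result that decides universality for a pair with
$mn<0$.

We call $\{1,-1\}$ and $\{1,-2\}$ the \emph{exceptional pairs}. Our
main result covers all values of the parameters.

\begin{theorem}
\label{thm:main}
For integers $m$ and $n$, the following are equivalent.
\begin{enumerate}
\item $L(m,n)$ carries the figure-eight knot.
\item $L(m,n)$ carries a nontrivial amphichiral two-bridge knot.
\item Either $mn=0$ and $m+n<0$, or $\{m,n\}$ is an exceptional pair.
\end{enumerate}
\end{theorem}

Outside the exceptional pairs, a single knot therefore detects
universality.

\begin{corollary}
\label{cor:universal}
Suppose that $\{m,n\}$ is not an exceptional pair. Then $L(m,n)$ is
universal if and only if it carries the figure-eight knot, and this
happens if and only if
\[
mn=0\qquad\text{and}\qquad m+n<0.
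\]
In particular, $L(m,n)$ is not universal when $mn<0$.
\end{corollary}

We do not determine whether $L(1,-1)$ and $L(1,-2)$ are universal. The
resulting picture is
\[
\begin{array}{c|c|c}
\text{parameters}&\text{figure-eight knot}&\text{universal}\\[1mm]
\hline
m,n\geq0\ \text{ or }\ m,n<0&\text{no}&\text{no \cite{Ghrist,GHS}}\\
mn=0,\ m+n<0&\text{yes}&\text{yes \cite{Ghrist,GHS}}\\
mn<0,\ \text{not exceptional}&\text{no}&\text{no}\\
\{1,-1\},\ \{1,-2\}&\text{yes}&\text{open}
\end{array}
\]

The third row follows from a statement about all the knots on these
templates. Let $\hth$ denote the transverse invariant of Ozsv\'ath,
Szab\'o and Thurston in knot Floer homology \cite{OST}.

\begin{theorem}
\label{thm:dichotomy}
Suppose that $mn<0$ and that $\{m,n\}$ is not an exceptional pair. If
$K$ is a knot carried by $L(m,n)$, then at least one of the following
holds.
\begin{enumerate}
\item $K$ has an essential tangle decomposition.
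\item $K$ or its mirror image is the closure of a braid $\beta$ with
$\hth(\beta)\neq0$.
\end{enumerate}
\end{theorem}

The proof cuts $K$ into two tangles, one for each strip. If $K$ winds
often enough around both strips, both tangles are essential. This uses
the primeness theorem for positive braids \cite{Cromwell,Ozawa}. If $K$
winds often around only one strip, the other tangle is a braid. One
turn of $K$ then serves as a braid axis for the rest, and results of
Plamenevskaya \cite{Plamenevskaya} and Tovstopyat-Nelip \cite{TN} give
$\hth\neq0$, however the other strip is twisted. In the remaining case
we move $K$ to a new two-strip template, on which it has fewer strands.
This move extends the one behind Sullivan's relation
$L(0,n)\preceq L(0,n-2)$ \cite{Sullivan}. The templates that arise form
an explicit family that is closed under the move, so an induction
finishes the proof.

Section~\ref{sec:background} fixes notation and states the results that
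we quote. Section~\ref{sec:ears} studies the two tangles, and
Section~\ref{sec:theta} gives criteria for $\hth\neq0$.
Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:opposite}.
Section~\ref{sec:exceptional} finds the figure-eight knot on the
exceptional templates, and Section~\ref{sec:classification} assembles
the classification.

\section{Background and notation}
\label{sec:background}

In this section we describe the links on a two-strip template by
braids, set up a calculus of partial closures, and recall the
transverse invariant. Links are considered up to ambient isotopy in
$S^3$.

\subsection{Lorenz-like templates and their braids}

Braids are read from top to bottom. We write $1_r$ for the trivial
braid and $\Delta_r$ for the positive half twist in $B_r$. The braid
$\alpha\otimes\beta$ has $\alpha$ on the left and $\beta$ on the right.
A bar denotes the mirror image, so
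$\overline{\sigma_i}=\sigma_i^{-1}$.

A \emph{permutation braid} is a positive braid in which any two strands
cross at most once. It divides $\Delta$ on both sides in the positive
braid monoid. A \emph{$(p,q)$-shuffle} is a permutation braid on $p+q$
strands in which no two of the first $p$ strands cross, and no two of
the last $q$ strands cross. Let $C_{p,q}$ be the shuffle in which each
of the first $p$ strands crosses each of the last $q$. Then
\begin{equation}
\label{eq:basic}
\begin{gathered}
(\alpha\otimes\beta)C_{p,q}=C_{p,q}(\beta\otimes\alpha)
\qquad(\alpha\in B_p,\ \beta\in B_q),\\
\Delta_{p+q}=(\Delta_p\otimes\Delta_q)C_{p,q},\qquad
\Delta_{p+q}^2=C_{p,q}C_{q,p}(\Delta_p^2\otimes\Delta_q^2).
\end{gathered}
\end{equation}
If $\pi$ is a $(p,q)$-shuffle, then $\overline\pi\Delta_{p+q}$ is the
permutation braid in which two strands cross exactly when they do not
cross in $\pi$. Hence
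\begin{equation}
\label{eq:star}
\overline\pi\,\Delta_{p+q}=(\Delta_p\otimes\Delta_q)\,\pi^*
\end{equation}
for a $(p,q)$-shuffle $\pi^*$.

In $L(m,n)$, positive half twists have the same sign as the crossings
created at the branch line. As in \cite{dPH}, a link is \emph{carried}
if it can be embedded in the template following the strips, with
parallel strands allowed. This includes every finite union of periodic
orbits. If $p$ strands run along the left strip and $q$ along the
right, they are first twisted and then interleaved at the branch line.
Thus $\LL(L(m,n))$ consists of the closures of the braids
$(\Delta_p^m\otimes\Delta_q^n)\pi$, where $\pi$ is a $(p,q)$-shuffle.

We also need templates whose two strips twist around each other.

\begin{definition}
For integers $m,n,l$, let $\BB(m,n;l)$ be the set of braids
\[
(\Delta_p^{m-l}\otimes\Delta_q^{n-l})\,\pi\,\Delta_{p+q}^{l},
\]
where $p,q\geq0$, $p+q\geq1$, and $\pi$ is a $(p,q)$-shuffle. Let
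$\LL(m,n;l)$ be the set of their closures. In particular,
$\LL(m,n;0)=\LL(L(m,n))$.
\end{definition}

\begin{lemma}
\label{lem:symmetry}
Let $\beta\in\BB(m,n;l)$. Then $\beta$ is conjugate to a braid in
$\BB(n,m;l)$, and
\[
\overline\beta\in\BB(-m,-n;-l-1).
\]
If $m,n,l\geq0$, then $\beta$ is conjugate to a positive braid.
\end{lemma}

\begin{proof}
Conjugation by $\Delta_{p+q}$ reverses the order of the generators,
which gives the first claim. By \eqref{eq:star},
\[
\overline\beta=
(\Delta_p^{l+1-m}\otimes\Delta_q^{l+1-n})\,\pi^*\Delta_{p+q}^{-l-1}.
\]
Finally, for $l\geq0$, \eqref{eq:basic} shows that
$\Delta_{p+q}^l(\Delta_p^{-l}\otimes\Delta_q^{-l})$ is a product of $l$
factors $C_{p,q}$ or $C_{q,p}$.
\end{proof}

We call two triples \emph{equivalent} if they are related by the
operations
\[
(m,n;l)\mapsto(n,m;l),\qquad (m,n;l)\mapsto(-m,-n;-l-1).
\]

\subsection{Tangles and partial closures}

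A \emph{$t$-tangle}, where $t\geq1$, is a tangle in $D^2\times[0,1]$
with $t$ arcs running from top to bottom. We call these arcs
\emph{strings}. Tangles are multiplied and closed in the same way as
braids. A tangle that is part of a knot has no closed components.

For an $(a+t)$-tangle $Z$, let $\tr_a(Z)$ be the $t$-tangle obtained by
closing the first $a$ positions on the left. It has the same closure as
$Z$. For $t$-tangles $\alpha,\beta$ and an $a$-tangle $\delta$,
\begin{equation}
\label{eq:trace}
\begin{gathered}
\tr_a\bigl((1_a\otimes\alpha)Z(1_a\otimes\beta)\bigr)
=\alpha\tr_a(Z)\beta,\\
\tr_a\bigl((\delta\otimes1_t)Z\bigr)
=\tr_a\bigl(Z(\delta\otimes1_t)\bigr).
\end{gathered}
\end{equation}
A curl in a band of $a$ parallel strands equals a full twist. Sliding
$\delta$ along the curl gives
\begin{equation}
\label{eq:curl}
\tr_a\bigl((C_{a,a}^{\pm1}\otimes1_r)(\delta\otimes1_{a+r})\bigr)
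=\Delta_a^{\pm2}\delta\otimes1_r .
\end{equation}
Conjugation by $\Delta_t$ turns a $t$-tangle over about its vertical
axis. It therefore exchanges partial closures on the left and on the
right.

A string in a partial closure of a braid $P$ is made of $k\geq1$
strands of $P$, and we call $k$ its \emph{length}. Its knot type is the
closure of the $k$-braid obtained from $P$ by deleting all other
strands. A knot given by a positive $k$-braid with $c$ crossings has
genus $(c-k+1)/2$ \cite{Stallings}. Since $\Delta_k$ has $k(k-1)/2$
crossings, we obtain the following.

\begin{lemma}
\label{lem:knotted}
Let $P=P_1\Delta_N^jP_2$ with $P_1,P_2\in B_N$ positive and $j\geq1$.
In a partial closure of $P$, every string of length at least three is
knotted. If $j\geq2$, so is every string of length two. \qed
\end{lemma}

A tangle is \emph{essential} if it is not a single unknotted arc and
its punctured boundary sphere is incompressible in the complement of
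the strings. This property is unchanged by taking the mirror image or
multiplying by a braid. An \emph{essential tangle decomposition} of a
knot is a sphere that cuts it into two essential tangles. If $X$ and
$Y$ are essential $t$-tangles and the closure of $XY$ is a knot, then
this knot has such a decomposition.

\subsection{The transverse invariant}

The closure of a braid $\beta\in B_N$ with exponent sum $w$ is a
transverse link with self-linking number $sl(\beta)=w-N$. Its invariant
$\hth(\beta)$ lies in the knot Floer homology of the mirror image of
the closure. We use four known properties.

\begin{itemize}
\item[(T1)] The nonvanishing of $\hth$ is preserved by conjugation and
by positive stabilisation and destabilisation. It holds for the trivial
one-strand braid \cite{OST}.
\item[(T2)] If $\hth(\beta)\neq0$ and $\beta'$ is obtained by inserting
a positive generator into a word for $\beta$, then $\hth(\beta')\neq0$
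\cite{Baldwin}; see also \cite[Section~2]{Plamenevskaya}.
\item[(T3)] For $N\geq2$ and every $\gamma\in B_{N-1}$,
\[
\hth\bigl(\Delta_N^2(1_1\otimes\gamma)\bigr)\neq0.
\]
The closure of this braid is a closed $(N-1)$-braid together with its
axis. See \cite[Section~5]{Plamenevskaya}, or the main theorem of
\cite{TN} combined with the identification of invariants in \cite{BVV}.
\item[(T4)] If the closure is a knot, then $\hth(\beta)$ has Maslov
grading $sl(\beta)+1$ and Alexander grading $(sl(\beta)+1)/2$
\cite{OST}.
\end{itemize}

\begin{definition}
Let $\CC$ be the set of knots satisfying at least one of the two
conclusions of Theorem~\ref{thm:dichotomy}.
\end{definition}

The set $\CC$ is closed under taking mirror images. By (T1) and (T2),
it contains every knot that is the closure of a positive braid.

\begin{lemma}
\label{lem:test}
No nontrivial amphichiral two-bridge knot belongs to $\CC$.
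\end{lemma}

\begin{proof}
Let $K$ be such a knot. It has tunnel number one, so it has no
essential tangle decomposition \cite{GR}.

Suppose that $K$, which equals its mirror image, is the closure of
$\beta\in B_N$ with $\hth(\beta)\neq0$. The knot $K$ is alternating and
has signature zero. Hence its knot Floer homology is supported where
the Maslov and Alexander gradings agree \cite{OS}. By (T4),
$sl(\beta)=-1$.

Let $b\geq2$ be the braid index of $K$, and let $w_0$ be the exponent
sum of a $b$-braid representing $K$. By \cite{DP,LM}, every $N$-braid
representing $K$ has exponent sum $w$ with
\[
|w-w_0|\leq N-b.
\]
Applying this to the mirror image of the $b$-braid gives $w_0=0$. Then
$sl(\beta)=w-N\leq-b\leq-2$, a contradiction.
\end{proof}

\section{The two ears of a Lorenz-like knot}
\label{sec:ears}

In this section we cut a knot on $L(m,n)$ into two tangles, and decide
when each of them is a braid and when it is essential.

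\begin{definition}
An \emph{$m$-ear of type $(a,t)$}, where $a\geq0$ and $t\geq1$, is a
$t$-tangle
\[
\tr_a(\pi\Delta_{a+t}^m),
\]
where $\pi$ is an $(a,t)$-shuffle. The ear is \emph{short} if none of
the first $a$ strands of $\pi\Delta_{a+t}^m$ ends in the first $a$
positions.
\end{definition}

An ear of type $(0,t)$ is the braid $\Delta_t^m$. Suppose that an ear
has no closed components. If $a\geq1$, it has a string of length at
least two. If it is not short, it has a string of length at least
three.

Let $\pi$ be a $(p,q)$-shuffle, and let $t$ be the number of its first
$p$ strands that end in the last $q$ positions. These strands cross all
$t$ strands going the other way. Hence
\begin{equation}
\label{eq:split}
\pi=(1_{p-t}\otimes C_{t,t}\otimes1_{q-t})(\pi_1\otimes\pi_2),
\end{equation}
where $\pi_1$ is a $(p-t,t)$-shuffle and $\pi_2$ is a
$(t,q-t)$-shuffle. Conversely, any such $\pi_1$ and $\pi_2$ give a
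$(p,q)$-shuffle.

\begin{proposition}
\label{prop:ears}
Suppose that $p,q\geq1$ and that the closure $K$ of
$(\Delta_p^m\otimes\Delta_q^n)\pi$ is a knot. Then, for some $t\geq1$,
the knot $K$ is the closure of
\[
X\Delta_tY\Delta_t,
\]
where $X$ is an $m$-ear of type $(p-t,t)$ and $Y$ is an $n$-ear of type
$(q-t,t)$. Conversely, for any $m$-ear $X$ and $n$-ear $Y$ with $t$
strings, the closure of $X\Delta_tY\Delta_t$ is carried by $L(m,n)$.
\end{proposition}

\begin{proof}
Write $\pi$ as in \eqref{eq:split}. Since $K$ is a knot, $t\geq1$. The
braid is conjugate to
\[
(1_{p-t}\otimes C_{t,t}\otimes1_{q-t})
(\pi_1\Delta_p^m\otimes\pi_2\Delta_q^n).
\]
Close the first $p-t$ positions on the left and the last $q-t$ on the
right. The result is $C_{t,t}(X\otimes\Delta_tY\Delta_t^{-1})$, where
$X=\tr_{p-t}(\pi_1\Delta_p^m)$ and $Y$ is an $n$-ear. By
\eqref{eq:curl}, closing $t$ more positions gives
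$\Delta_t^2X\Delta_tY\Delta_t^{-1}$, which has the same closure as
$X\Delta_tY\Delta_t$. All these steps can be reversed.
\end{proof}

\subsection{Ears that are braids}

\begin{lemma}
\label{lem:short}
Let $\pi$ be an $(a,t)$-shuffle and let $N=a+t$.
\begin{enumerate}
\item If the $1$-ear given by $\pi$ is short, then $a\leq t$ and, for
every integer $j$,
\[
\tr_a\bigl(\pi\Delta_N(\Delta_a^j\otimes1_t)\bigr)
=\Delta_t(\Delta_a^{j+2}\otimes\Delta_{t-a}^{-1})\,\pi'\Delta_t.
\]
\item If the $(-2)$-ear given by $\pi$ is short, then $a\leq t$ and
\[
\tr_a(\pi\Delta_N^{-2})
=\Delta_t^{-4}(\Delta_a^{-2}\otimes\Delta_{t-a}^{2})\,\pi'.
\]
\end{enumerate}
In each case $\pi'$ is an $(a,t-a)$-shuffle, and every such shuffle
occurs.
\end{lemma}

\begin{proof}
We use the factorisations
\[
C_{t,a}=(1_a\otimes C_{t-a,a})(C_{a,a}\otimes1_{t-a}),\qquad
C_{a,t}=(C_{a,a}\otimes1_{t-a})(1_a\otimes C_{a,t-a}).
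\]

In case (1), shortness says that the last $a$ positions at the bottom
of $\pi$ are filled by strands from among the last $t$. Equivalently,
$a\leq t$ and $\pi=\pi'\otimes1_a$. By \eqref{eq:basic},
\[
\pi\Delta_N(\Delta_a^j\otimes1_t)
=C_{t,a}(\Delta_a^{j+1}\otimes\pi'\Delta_t).
\]
By \eqref{eq:trace} and \eqref{eq:curl}, its partial closure is
$C_{t-a,a}(\Delta_a^{j+3}\otimes1_{t-a})\pi'\Delta_t$. Now substitute
$C_{t-a,a}=\Delta_t(\Delta_a^{-1}\otimes\Delta_{t-a}^{-1})$.

In case (2), shortness says that the first $a$ positions at the bottom
of $\pi$ are filled by strands from among the last $t$. Equivalently,
$a\leq t$ and $\pi=(C_{a,a}\otimes1_{t-a})(1_a\otimes\pi')$. Since
$\Delta_N^2$ is central,
\begin{align*}
\pi\Delta_N^{-2}
&=(\Delta_a^{-2}\otimes\Delta_t^{-2})\,C_{t,a}^{-1}C_{a,t}^{-1}\,\pi\\
&=(\Delta_a^{-2}\otimes\Delta_t^{-2})(C_{a,a}^{-1}\otimes1_{t-a})
\bigl(1_a\otimes(C_{a,t-a}C_{t-a,a})^{-1}\pi'\bigr).
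\end{align*}
Its partial closure is
$\Delta_t^{-2}(\Delta_a^{-4}\otimes1_{t-a})
(C_{a,t-a}C_{t-a,a})^{-1}\pi'$. The formula follows from the last
identity in \eqref{eq:basic}.
\end{proof}

\subsection{Essential ears}

A positive link with a connected and prime positive diagram is prime.
This was proved for positive braids by Cromwell \cite{Cromwell} and in
general by Ozawa \cite[Theorem~1.4]{Ozawa}. We apply it to pairs of
strings.

\begin{lemma}
\label{lem:essential}
Let $Z=\tr_a(P_1\Delta_NP_2)$, where $P_1,P_2\in B_N$ are positive. If
$Z$ has no closed components and has a knotted string, then $Z$ is
essential.
\end{lemma}

\begin{proof}
Let $u$ be a knotted string. If it is the only string, the conclusion
is immediate. Otherwise, suppose that the punctured boundary sphere has
a compressing disc. This disc cuts the tangle into two balls, each
containing a string. Let $B$ be the ball containing $u$, and choose a
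string $v$ in the other ball.

Delete all strings except $u$ and $v$. The remaining tangle is
$\tr_{k-2}(Q_1\Delta_kQ_2)$ with $Q_1,Q_2\in B_k$ positive. Here
$k\geq3$, because $u$ is knotted. Choose $j\in\{1,2\}$ so that the
closure $L$ of
\[
Q_1\Delta_kQ_2\,\sigma_{k-1}^j
\]
has two components. The ball $B$ meets $L$ in a knotted arc, and its
complement contains a whole component of $L$. Hence $L$ is not prime.

On the other hand, write
\[
\Delta_k=(\sigma_1\cdots\sigma_{k-1})(\sigma_1\cdots\sigma_{k-2})
\cdots(\sigma_1).
\]
The resulting positive word for $L$ has
$\sigma_i\sigma_{i+1}\sigma_i\sigma_{i+1}$ as a subsequence for every
$1\leq i\leq k-2$. For $i=k-2$, the last letter comes from
$\sigma_{k-1}^j$. Thus the closed braid diagram is connected. Two of
its regions could share two edges only if, for some $i$, all the
letters $\sigma_i$ came cyclically before all the letters
$\sigma_{i+1}$. So the diagram is prime, and therefore $L$ is prime.
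This is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:braid-or-essential}
Let $X$ be an $m$-ear of type $(a,t)$ without closed components.
\begin{enumerate}
\item If $m\geq2$ or $m\leq-3$, and $a\geq1$, then $X$ is essential.
\item If $m\notin\{0,-1\}$, then $X$ is a braid or is essential.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=\tr_a(\pi\Delta_N^m)$. For $m<0$, \eqref{eq:star} gives
\begin{equation}
\label{eq:mirror-ear}
\overline X=
\tr_a\bigl((\Delta_a\otimes\Delta_t)\,\pi^*\Delta_N^{|m|-1}\bigr).
\end{equation}
In case (1), therefore, $X$ or $\overline X$ is a partial closure of a
positive braid containing $\Delta_N^2$. It has a string of length at
least two, so Lemmas~\ref{lem:knotted} and~\ref{lem:essential} apply.

For (2), it remains to consider $m=1$ and $m=-2$. If $X$ is short, it
is a braid by Lemma~\ref{lem:short}. Otherwise it has a string of
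length at least three. Since $X$ or $\overline X$ is a partial closure
of a positive braid containing $\Delta_N$, the same two lemmas apply.
\end{proof}

A $(-1)$-ear need not be a braid or essential, because some of its
strings can split off. In that case we use a smaller sphere.

\begin{lemma}
\label{lem:minus-one}
Let $X$ be an $m$-ear of type $(a,t)$ with $m\geq2$ and $a\geq1$, and
let $Y$ be a $(-1)$-ear of type $(b,t)$. Suppose that the closure $K$
of $X\Delta_tY\Delta_t$ is a knot. Then $Y$ is a braid, or $K$ has an
essential tangle decomposition.
\end{lemma}

\begin{proof}
We may assume that $b\geq1$. By \eqref{eq:mirror-ear},
$\overline Y=\Delta_t\tr_b((\Delta_b\otimes1_t)\pi^*)$ for a
$(b,t)$-shuffle $\pi^*$. As in \eqref{eq:split}, write
\[
\pi^*=(1_{b-s}\otimes C_{s,s}\otimes1_{t-s})(\pi_1\otimes\pi_2).
\]
Here $s\geq1$, since $Y$ has no closed components. Let $X'$ be the
$1$-ear $\tr_{b-s}(\pi_1\Delta_b)$. By \eqref{eq:trace} and
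\eqref{eq:curl},
$\overline Y=\Delta_t(\Delta_s^2X'\otimes1_{t-s})\pi_2$. Thus
\[
Y=\Delta_t^{-1}(Z\otimes1_{t-s})\,\overline{\pi_2},
\qquad Z=\Delta_s^{-2}\,\overline{X'}.
\]
By Proposition~\ref{prop:braid-or-essential}, $Z$ is a braid or is
essential. In the first case $Y$ is a braid, so assume that $Z$ is
essential.

The braid $\rho=\overline{\pi_2}\Delta_t$ is positive by
\eqref{eq:star}, and $K$ is the closure of $\rho X(Z\otimes1_{t-s})$.
Let $W$ be the $s$-tangle obtained from $\rho X$ by closing its last
$t-s$ positions on the right. Then $K$ is the closure of $WZ$, and it
suffices to show that $W$ is essential.

Write $X=\tr_a(\pi_X\Delta_N^m)$. Then $W$ is a partial closure of
\[
Q=(1_a\otimes\rho)\,\pi_X\Delta_N^m.
\]
It has no closed components, and it has a string of length at least two
because $a\geq1$. This string is knotted by Lemma~\ref{lem:knotted}.
Swinging the closing arcs on the right over the front of the tangle
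gives
\[
W=\tr_{a+t-s}\bigl((1_a\otimes C)\,Q\,(1_a\otimes C^{-1})\bigr),
\qquad C=C_{t-s,s}.
\]
The braid $\Delta_N(1_a\otimes C^{-1})$ is positive, and $m\geq2$, so
one factor $\Delta_N$ remains. Lemma~\ref{lem:essential} shows that $W$
is essential.
\end{proof}

\section{Braids with nonzero transverse invariant}
\label{sec:theta}

In this section we give two criteria for $\hth\neq0$. Each allows an
arbitrary braid on some of the strands, and this is how the oppositely
twisted strip will be absorbed.

\begin{lemma}
\label{lem:full-twist}
Let $a,t\geq1$ and $N=a+t$. If $P\in B_N$ is positive and
$\gamma\in B_t$, then
\[
\hth\bigl(P\Delta_N^2(1_a\otimes\gamma)\bigr)\neq0.
\]
Consequently, every knot in $\LL(m,n;l)$ belongs to $\CC$ if
\begin{equation}
\label{eq:terminal}
m,n,l\geq0\qquad\text{or}\qquad m\geq l\geq2.
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from (T2) and (T3). If $m,n,l\geq0$, apply
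Lemma~\ref{lem:symmetry}. Suppose that $m\geq l\geq2$. A braid in
$\BB(m,n;l)$ with $p=0$ or $q=0$ is a power of $\Delta$, so it or its
mirror image is positive. If $p,q\geq1$, the braid is conjugate to
\[
\pi\Delta_{p+q}^{l-2}(\Delta_p^{m-l}\otimes1_q)\,
\Delta_{p+q}^2\,(1_p\otimes\Delta_q^{n-l}),
\]
and the first statement applies.
\end{proof}

A half twist is enough if some strand returns to the first $a$
positions.

\begin{lemma}
\label{lem:half-twist}
Let $a,t\geq1$ and $N=a+t$. Let $\pi$ be an $(a,t)$-shuffle whose
$1$-ear is not short. Then, for every $\gamma\in B_t$,
\[
\hth\bigl(\pi\Delta_N(1_a\otimes\gamma)\bigr)\neq0.
\]
\end{lemma}

\begin{proof}
By hypothesis, one of the first $a$ strands of $\pi$ ends in a position
greater than $t$. Then so does the $a$-th strand. Hence $\pi$ has a
positive word beginning with $\sigma_a\sigma_{a+1}\cdots\sigma_t$,
where this product is empty if $a>t$. By (T2), it suffices to prove
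that $\hth(\beta_a)\neq0$ for
\[
\beta_a=\sigma_a\cdots\sigma_t\,\Delta_{a+t}\,(1_a\otimes\gamma).
\]

We use induction on $a$, with $t$ and $\gamma$ fixed. Since
$\sigma_1\cdots\sigma_t=C_{1,t}$, \eqref{eq:basic} gives
\[
\beta_1=\Delta_{t+1}^2(1_1\otimes\Delta_t^{-1}\gamma),
\]
and (T3) applies.

For $a\geq2$, write
$\Delta_N=(1_1\otimes\Delta_{N-1})\,\sigma_1\cdots\sigma_{N-1}$. Then
$\beta_a$ has a word in which $\sigma_1$ occurs exactly once, with
positive exponent. Destabilising and lowering all indices by one gives
\[
(\sigma_{a-1}\cdots\sigma_{t-1})\,\Delta_{N-1}\,
(\sigma_1\cdots\sigma_{N-2})\,(1_{a-1}\otimes\gamma).
\]
If $a>t+1$, delete the factor $\sigma_1\cdots\sigma_{N-2}$. If
$a\leq t+1$, delete all of this factor except $\sigma_{a-1}$, and use
\[
\Delta_{N-1}\sigma_{a-1}=\sigma_t\Delta_{N-1}.
\]
In both cases the result is $\beta_{a-1}$. The induction is complete by
(T1) and (T2).
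\end{proof}

\section{Templates with twists of opposite signs}
\label{sec:opposite}

We now combine the two preceding sections. A knot that is not seen to
lie in $\CC$ can be moved to another two-strip template, where it needs
fewer strands.

\begin{proposition}
\label{prop:reduction}
Suppose that one of the following holds:
\begin{enumerate}
\item $l=0$, $m\geq2$ and $n\leq-1$;
\item $l=0$, $m\leq-3$ and $n=1$;
\item $l=1$ and $m\geq1$.
\end{enumerate}
Let $K$ be a knot that is the closure of a braid $\beta\in\BB(m,n;l)$.
Then $K\in\CC$, or $K$ is the closure of a braid in
\[
\BB(n,\ m+n+2;\ n+l)
\]
with fewer strands than $\beta$.
\end{proposition}

\begin{proof}
If $p=0$ or $q=0$, then $\beta$ is a power of $\Delta$, so $K\in\CC$.
Assume that $p,q\geq1$.

Consider first cases (1) and (2). By Proposition~\ref{prop:ears}, $K$
is the closure of $X\Delta_tY\Delta_t$, where
\[
X=\tr_a(\pi_X\Delta_p^m),\qquad Y=\tr_b(\pi_Y\Delta_q^n),
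\]
with $a=p-t$ and $b=q-t$.

If $a=0$, then $X=\Delta_t^m$ and $K$ is the closure of
$\Delta_t^{m+2}Y$. Hence $K$ is the closure of the $q$-strand braid
\begin{equation}
\label{eq:return}
(1_b\otimes\Delta_t^{m+2})\,\pi_Y\Delta_q^n
\ \in\ \BB(n,m+n+2;n).
\end{equation}

Suppose that $a\geq1$. Then $X$ is essential by
Proposition~\ref{prop:braid-or-essential}(1). If $Y$ is not a braid,
then $K$ has an essential tangle decomposition. This follows from
Proposition~\ref{prop:braid-or-essential}(2) when $n\neq-1$, and from
Lemma~\ref{lem:minus-one} when $n=-1$. If $Y$ is a braid, put
$\gamma=\Delta_tY\Delta_t\in B_t$. Then $K$ is the closure of
\[
\pi_X\Delta_p^m(1_a\otimes\gamma).
\]
When $m\geq2$, this braid has $\hth\neq0$ by
Lemma~\ref{lem:full-twist}. When $m\leq-3$, the same lemma applies to
its mirror image
\[
(\Delta_a\otimes\Delta_t)\,\pi_X^*\Delta_p^{|m|-1}
(1_a\otimes\overline\gamma).
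\]
Thus $K\in\CC$ whenever $a\geq1$.

In case (3), $\beta$ is conjugate to
\[
\pi\Delta_{p+q}(\Delta_p^{m-1}\otimes\Delta_q^{n-1}).
\]
The factor $\Delta_p^{m-1}$ is positive. If the $1$-ear of type $(p,q)$
given by $\pi$ is not short, then $\hth(\beta)\neq0$ by
Lemma~\ref{lem:half-twist} and (T2). If it is short, apply
Lemma~\ref{lem:short}(1) with $j=m-1$. After a conjugation, $K$ is the
closure of the $q$-strand braid
\[
(\Delta_p^{m+1}\otimes\Delta_{q-p}^{-1})\,\pi'\Delta_q^{n+1}
\ \in\ \BB(m+n+2,n;n+1).
\]
Lemma~\ref{lem:symmetry} exchanges the first two parameters.
\end{proof}

It remains to check that this reduction can be repeated.

\begin{named}{Theorem~\ref{thm:dichotomy}}
Suppose that $mn<0$ and that $\{m,n\}$ is not an exceptional pair. Then
every knot carried by $L(m,n)$ belongs to $\CC$.
\end{named}

\begin{proof}
Let $\FF$ be the set of triples in the first column of the following
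table. The second column is the triple given by
Proposition~\ref{prop:reduction}, and the third column is a triple
equivalent to it.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{ll|l|l}
(m,n;l)&&(n,m+n+2;n+l)&\text{equivalent triple}\\
\hline
(m,n;0)&m\geq2,\ n\leq-3&(n,m+n+2;n)&(-n,-m-n-2;-n-1)\ \dagger\\
(m,-2;0)&m\geq2&(-2,m;-2)&(2,-m;1)\\
(m,-1;0)&m\geq2&(-1,m+1;-1)&(-m-1,1;0)\\
(m,1;0)&m\leq-3&(1,m+3;1)&(1,m+3;1)\\
\hline
(1,0;1)&&(0,3;1)&(0,3;1)\ \dagger\\
(1,-1;1)&&(-1,2;0)&(2,-1;0)\\
(1,-2;1)&&(-2,1;-1)&(2,-1;0)\\
(1,n;1)&n\leq-3&(n,n+3;n+1)&(-n,-n-3;-n-2)\ \dagger\\
(2,-2;1)&&(-2,2;-1)&(2,-2;0)\\
(2,-3;1)&&(-3,1;-2)&(3,-1;1)\\
(2,n;1)&n\leq-4&(n,n+4;n+1)&(-n,-n-4;-n-2)\ \dagger\\
(3,-1;1)&&(-1,4;0)&(4,-1;0)
\end{array}
\]
Every triple in $\FF$ satisfies a hypothesis of
Proposition~\ref{prop:reduction}. The triples marked $\dagger$ satisfy
\eqref{eq:terminal}. All the other triples in the third column belong
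to $\FF$.

Suppose that some knot outside $\CC$ is the closure of a braid in
$\BB(m,n;l)$ with $(m,n;l)\in\FF$. Choose the knot, the triple and the
braid so that the number of strands is minimal. By
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:symmetry}, the knot
or its mirror image is the closure of a braid with fewer strands whose
triple is in the third column. If that triple is marked $\dagger$, this
contradicts Lemma~\ref{lem:full-twist}. Otherwise it contradicts
minimality.

Finally, if $mn<0$ and $\{m,n\}$ is not exceptional, then $(m,n;0)$ or
$(n,m;0)$ belongs to $\FF$.
\end{proof}

\section{The two exceptional templates}
\label{sec:exceptional}

The exceptional pairs are those for which both ears can be short while
containing strings of length two. In this section we show that the
conclusion of Theorem~\ref{thm:dichotomy} fails for both of them.

\begin{proposition}
\label{prop:exceptional}
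The templates $L(1,-2)$ and $L(1,-1)$ carry the figure-eight knot.
\end{proposition}

\begin{proof}
Take a short $1$-ear $X$ of type $(a,t)$ and a short $(-2)$-ear $Y$ of
type $(b,t)$. By Lemma~\ref{lem:short}, $X\Delta_tY\Delta_t$ is
conjugate to
\[
(\Delta_a^2\otimes\Delta_{t-a}^{-1})\,\pi\,
(\Delta_b^{-2}\otimes\Delta_{t-b}^2)\,\pi',
\]
and the two shuffles can be chosen freely. Conjugate by $\Delta_t$ and
apply Proposition~\ref{prop:ears}. It follows that $L(1,-2)$ carries
the closure of every braid
\begin{equation}
\label{eq:core}
(\Delta_{t-a}^{-1}\otimes\Delta_a^2)\,\pi\,
(\Delta_{t-b}^2\otimes\Delta_b^{-2})\,\pi',
\end{equation}
where $\pi$ is a $(t-a,a)$-shuffle and $\pi'$ is a $(t-b,b)$-shuffle.

Choose
\[
t=6,\quad a=2,\quad b=3,\quad \pi=1_6,\quad
\pi'=\sigma_3\sigma_4\sigma_5\sigma_2\sigma_3,
\]
and put $E=\sigma_4^{-1}\sigma_5^{-2}\sigma_4^{-1}$. On the first four
strands,
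\[
\Delta_4^{-1}(\Delta_3^2\otimes1_1)
=\sigma_2\sigma_3\sigma_2\,\sigma_1^{-1}\sigma_2^{-1}\sigma_3^{-1}.
\]
On the last three, $\sigma_5^2(1_3\otimes\Delta_3^{-2})=E$. So the
braid \eqref{eq:core} is
\[
\sigma_2\sigma_3\sigma_2\,\sigma_1^{-1}\sigma_2^{-1}\sigma_3^{-1}\,
E\,\sigma_3\sigma_4\sigma_5\sigma_2\sigma_3.
\]
We destabilise three times on the left, without renumbering the
generators. Removing $\sigma_1^{-1}$ gives
\[
\sigma_2E\,\sigma_3\sigma_4\sigma_5\sigma_2\sigma_3
=E\,\sigma_3\sigma_2\sigma_3\sigma_4\sigma_5\sigma_3.
\]
Removing $\sigma_2$ and using
$\sigma_4^{-1}\sigma_3^2\sigma_4=\sigma_3\sigma_4^2\sigma_3^{-1}$ gives
\[
E\,\sigma_3^2\sigma_4\sigma_5\sigma_3
=\sigma_4^{-1}\sigma_5^{-2}\sigma_3\sigma_4^2\sigma_5.
\]
Removing $\sigma_3$ leaves a three-strand braid conjugate to
\[
\sigma_5\sigma_4^{-1}\sigma_5^{-2}\sigma_4^2
=\sigma_4^{-1}\sigma_5^{-1}\sigma_4\sigma_5^{-1}\sigma_4^2.
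\]
This is conjugate to $(\sigma_5^{-1}\sigma_4)^2$, whose closure is the
figure-eight knot.

By the converse part of Proposition~\ref{prop:ears}, $L(m,n)$ carries
the closure of every braid \eqref{eq:return} with $t\geq1$. For
$(m,n)=(1,-1)$, these closures include every knot in $\LL(-1,2;-1)$
that uses both strips. By Lemma~\ref{lem:symmetry}, this set contains
the mirror image of the knot just found, which is again the
figure-eight knot.
\end{proof}

\begin{remark}
Taking $a=b$ and $\pi=1_t$ in \eqref{eq:core} gives the braids
$(\Delta_{t-a}\otimes1_a)\pi'$. Hence
\[
L(0,1)\preceq L(1,-2).
\]
By \cite{dPH}, it follows that $L(0,r)\preceq L(1,-2)$ for every
$r\geq3$ as well.
\end{remark}

\section{The classification}
\label{sec:classification}

We now add the cases with $mn\geq0$ and prove the results stated in the
introduction.

\begin{named}{Theorem~\ref{thm:main}}
For integers $m$ and $n$, the following are equivalent.
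\begin{enumerate}
\item $L(m,n)$ carries the figure-eight knot.
\item $L(m,n)$ carries a nontrivial amphichiral two-bridge knot.
\item Either $mn=0$ and $m+n<0$, or $\{m,n\}$ is an exceptional pair.
\end{enumerate}
\end{named}

\begin{proof}
Clearly (1) implies (2). If $mn=0$ and $m+n<0$, then $L(m,n)$ is
universal \cite{Ghrist,GHS}. Together with
Proposition~\ref{prop:exceptional}, this shows that (3) implies (1).

Suppose that (3) fails, and let $K$ be a nontrivial knot carried by
$L(m,n)$. If $mn<0$, then $K\in\CC$ by Theorem~\ref{thm:dichotomy}. If
$m,n\geq0$, then $K\in\CC$ by Lemma~\ref{lem:full-twist}. In both cases
Lemma~\ref{lem:test} shows that $K$ is not an amphichiral two-bridge
knot.

The remaining case is $m,n<0$. We claim that the mirror image of $K$
has a positive diagram. This is clear if $K$ uses only one strip.
Otherwise, by Proposition~\ref{prop:ears}, the mirror image is the
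closure of
\[
(\Delta_t^{-1}\overline X)(\Delta_t^{-1}\overline Y).
\]
By \eqref{eq:mirror-ear}, both factors are partial closures of positive
braids, which proves the claim. A nontrivial positive knot has nonzero
signature \cite{Traczyk}, so $K$ is not amphichiral. Thus (2) implies
(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
A universal template carries the figure-eight knot. If $\{m,n\}$ is not
exceptional, Theorem~\ref{thm:main} then gives $mn=0$ and $m+n<0$.
These conditions imply universality by \cite{Ghrist,GHS}.
\end{proof}

The omitted link types are knots, and every periodic orbit is carried.
The corollary therefore also holds if universality is defined using
knots alone, or using periodic orbits without parallel strands. For
$L(1,-1)$ and $L(1,-2)$ the question remains open, and by
Proposition~\ref{prop:exceptional} any obstruction there must involve a
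link other than the figure-eight knot.

\end{document}
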